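# Commutants of finite-to-one multipliers on Hölder and Lipschitz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duru, İlter and Kitover proved that a Fredholm operator commuting with a multiplier $M_u$ on the Hölder algebra $A_\beta$ is invertible, provided $u(t)=t(1-t)$ or $u$ has finitely many full bi-Lipschitz branches. We prove this for every finite-to-one symbol. On the Lipschitz algebra of any compact metric space without isolated points, we prove the same for semi-Fredholm operators. When the fibres have bounded size, we compute the spectrum and bound the resolvent to optimal order. Smooth counterexamples show that the hypotheses cannot be dropped. We also describe the commutant explicitly for every nonconstant real-analytic symbol $u:[0,1]\to\mathbb R$.

## 1. Introduction

### Setting

Let $(X,d)$ be a compact metric space without isolated points. The algebra $\operatorname{Lip}(X)$ of complex Lipschitz functions has norm $\|f\|=\|f\|_\infty+[f]$, where $[f]$ is the Lipschitz constant. Its subalgebra $\operatorname{lip}(X)$ consists of the functions with $|f(t)-f(s)|=o(d(s,t))$ uniformly as $d(s,t)\to0$. Whenever we use $\operatorname{lip}(X)$, we assume that it separates points, as it does for Hölder metrics.

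Fix $0<\beta<1$ and put $C^\beta=\operatorname{Lip}([0,1],|s-t|^\beta)$. For $I=[s,t]$ write $\Delta_If=f(t)-f(s)$. A *family* is a finite set of closed intervals with disjoint interiors. Let $V_{\delta,M}(f)$ be the supremum of $\sum|\Delta_If|$ over families with $\sum|I|\le\delta$ and $\sum|I|^\beta\le M$. The algebra of [DIK] is
$$A_\beta=\{f\in C^\beta:\ \lim_{\delta\to0}V_{\delta,M}(f)=0\text{ for every }M>0\}.$$
It is closed in $C^\beta$ and contains $AC\cap C^\beta$, where $AC$ denotes the absolutely continuous functions [DIK, §1]. By definition, membership is preserved by bi-Lipschitz changes of variable and by gluing continuously along finitely many intervals.

Call a closed subspace $A\subseteq\operatorname{Lip}(X)$ *solid* if it contains $1$, separates points, and has the following property.

**(S)** If $g_1,\dots,g_k\in A$ and $|f(t)-f(s)|\le\sum_j|g_j(t)-g_j(s)|$ for all $s,t$, then $f\in A$.

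Solid subspaces are algebras. Examples are $\operatorname{Lip}(X)$, $\operatorname{lip}(X)$ and $A_\beta$.

A *symbol* is a tuple $u=(u_1,\dots,u_\nu)\in A^\nu$. Its commutant $\{M_u\}'$ consists of the bounded operators on $A$ commuting with multiplication by each $u_j$. Its *fibres* are the sets $F_t=u^{-1}(u(t))$. If all fibres are finite, each $T\in\{M_u\}'$ acts on each fibre $F$ by a matrix $T_F$ (Lemma 2.1). Put
$$\Sigma(T)=\overline{\bigcup\nolimits_F\sigma(T_F)}.$$
We write $\sigma_{\rm ap},\sigma_{\rm usf},\sigma_{\rm lsf},\sigma_{\rm ess}$ for the sets of $\lambda$ at which $T-\lambda$ fails to be, respectively, bounded below, upper semi-Fredholm, lower semi-Fredholm, or Fredholm.

### Previous results

To my knowledge, the best results on these commutants are those of Duru, İlter and Kitover [DIK]. They obtain the matrices $T_F$ for all real finite-to-one $u\in A_\beta$. They then treat two cases:

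- $u(t)=t(1-t)$;
- $u$ has finitely many branches, each a bi-Lipschitz map onto $[0,1]$.

In these cases they describe the commutant on $A_\beta$. They also prove that $\sigma=\sigma_{\rm ap}=\sigma_{\rm usf}=\sigma_{\rm ess}$ is the closure of the union of the interior fibre spectra [DIK, Theorems 3.2, 4.7, 7.1, 7.3 and Corollary 7.4]. They explicitly leave the spectral theory of general finite-to-one symbols untreated. Their branch hypothesis excludes every noninjective $C^1$ symbol.

Related work [ACP, GA, K] concerns spectra and Fredholmness of individual weighted composition operators on Lipschitz-type spaces.

### New results

**Theorem 1 (finite fibres).** *Let $u$ be any finite-to-one symbol and let $T\in\{M_u\}'$.*

*(a) If $A=\operatorname{Lip}(X)$ or $\operatorname{lip}(X)$, then*
$$\sigma(T)=\sigma_{\rm ess}(T)=\sigma_{\rm lsf}(T)=\sigma_{\rm usf}(T)=\sigma_{\rm ap}(T).$$

*(b) If $A=A_\beta$, then $\sigma(T)=\sigma_{\rm ess}(T)=\sigma_{\rm lsf}(T)$ and $\sigma_{\rm usf}(T)=\sigma_{\rm ap}(T)$.*

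*In all these cases, $T$ is Fredholm if and only if it is invertible.*

**Theorem 2 (fibres of bounded size).** *Let $A$ be any solid algebra, for instance $A_\beta$. Suppose every fibre has at most $N$ points, and let $T\in\{M_u\}'$. Then all five spectra equal $\Sigma(T)$. In the definition of $\Sigma(T)$ it suffices to use any collection of fibres with dense union. If $\delta=\operatorname{dist}(\lambda,\Sigma(T))>0$, then*
$$\|(T-\lambda)^{-1}\|\le\sum_{k=1}^{2N}\binom{2N}{k}\frac{\|T-\lambda\|^{k-1}}{\delta^k}.\tag{1}$$

This contains the spectral theorems of [DIK] quoted above. It requires no branch structure.

**Theorem 3 (sharpness).**

*(a) There is a real $u\in C^\infty[0,1]$ with exactly one infinite fibre, which is countable, such that $\{M_u\}'$ contains an injective Fredholm operator of index $-1$. This holds on both $A_\beta$ and $C^\beta$.*

*(b) There is a real finite-to-one $u\in C^\infty[0,1]$ such that:*

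- *(i) on both $A_\beta$ and $C^\beta$, some $T\in\{M_u\}'$ has $\Sigma(T)=\{0\}$ and spectral radius at least $1/2$;*
- *(ii) on $A_\beta$, some $T\in\{M_u\}'$ is bounded below but not invertible.*

*(c) For every $N$, the order $\delta^{-2N}$ in (1) is attained on $A_\beta$ and on $C^\beta$.*

Thus Theorem 1 can fail with a single infinite fibre, and Theorem 2 can fail for finite fibres of unbounded size. Moreover, Theorem 1(b) cannot be strengthened to the conclusion of 1(a).

Finally, **Theorem 4** in Section 7 describes the commutant on $A_\beta$ and $C^\beta$ for a class containing both cases of [DIK] and all nonconstant real-analytic $u:[0,1]\to\mathbb R$. A new condition appears when points of different orders share a level. We do not treat the norm-closure problem also studied in [DIK].

## 2. Locality and injectivity

By (S), a solid space $A$ contains $\Theta(g_1,\dots,g_k)$ whenever $g_j\in A$ and $\Theta$ is Lipschitz on the range of $(g_1,\dots,g_k)$. Hence $A$ is a self-adjoint algebra containing the reciprocals of its nowhere vanishing elements.

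By Stone–Weierstrass and composition, $A$ contains cutoffs $0\le\chi\le1$ equal to $1$ near one of two disjoint closed sets and to $0$ near the other. So $A$ interpolates arbitrary values on finite sets. By partitions of unity, a function that agrees locally with elements of $A$ belongs to $A$. These composition, cutoff and locality properties pass to $A|_Y$ for every closed $Y\subseteq X$.

Let $\Pi_r$ be the nearest-point projection of $\mathbb C$ onto $\{|z|\le r\}$. Then $\Pi_rf\in A$ and $[\Pi_rf]\le[f]$, and $f-\Pi_rf$ vanishes near the zero set of $f$. Such truncations are standard in Lipschitz algebras; see [W].

In Sections 2–5, $A$ is solid, $u$ is finite-to-one, and $T\in\{M_u\}'$. The first lemma adapts the argument of [DIK, Theorem 2.2].

**Lemma 2.1.** *There are unique numbers $a(t,s)$, $s\in F_t$, such that*
$$Tf(t)=\sum_{s\in F_t}a(t,s)f(s)\qquad(f\in A,\ t\in X).\tag{2}$$

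*Proof.* Put $y=u(t)$. If $f$ vanishes near $F_t$, then $f=\sum_j(u_j-y_j)g_j$, where $g_j=f\,\overline{(u_j-y_j)}/|u-y|^2\in A$. Hence $Tf(t)=0$.

Now suppose only that $f|_{F_t}=0$. For $s\notin F_t$, take a cutoff $\chi$ equal to $1$ near $F_t$ and to $0$ near $F_s$. Put $h=\chi\,\Pi_rf$. By the first paragraph, $Tf(t)=Th(t)$ and $Th(s)=0$. Thus
$$|Tf(t)|\le\|T\|\,(r+[f]+r[\chi])\,d(s,t).$$
Let $r\to0$ and then $s\to t$. This gives $Tf(t)=0$, and interpolation on $F_t$ yields (2). ∎

Set $a(t,s)=0$ for $s\notin F_t$, and $T_F=(a(t,s))_{t,s\in F}$. Restriction maps $A$ onto $\mathbb C^F$ and intertwines $T$ with $T_F$. Therefore $\Sigma(T)\subseteq\sigma(T)$.

**Lemma 2.2.** *If $T$ is upper or lower semi-Fredholm, then $T$ is bounded below.*

*Proof.* The range is closed, so it suffices to prove injectivity.

A nonzero finite-dimensional kernel would contain a joint eigenvector of the $M_{u_j}$. Such a function vanishes off one finite fibre. It is therefore zero, because $X$ has no isolated points.

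If the range has finite codimension, then only finitely many $T_F$ are singular, by interpolation on finite unions of fibres. Every element of $\ker T$ then vanishes off a finite set, and is again zero. ∎

In particular, $\sigma_{\rm ap}(T)=\sigma_{\rm usf}(T)$.

## 3. Inversion on two fibres at a time

Call $Z\subseteq X$ *stable* if $t\in Z$ and $a(t,s)\ne0$ imply $s\in Z$. For closed stable $Z$, the ideal
$$\mathcal I(Z)=\{f\in A:f|_Z=0\}$$
is $T$-invariant, and $T$ acts on $A|_Z$ by (2).

Bounding inverses by the Cayley–Hamilton theorem is classical, and [DIK, Theorem 5.3] applies that theorem on single fibres. We apply it on pairs of fibres. This controls increments without any regularity of the matrices $T_F$.

**Lemma 3.1.** *Suppose every fibre has at most $N$ points. Let $Z$ be closed and stable, possibly empty. Suppose that, for every fibre $F$, all eigenvalues of $T_F$ on the functions vanishing on $F\cap Z$ have modulus at least $\delta>0$. Then every $g\in\mathcal I(Z)$ equals $Tf$ for a unique $f\in\mathcal I(Z)$, and*
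$$\|f\|\le\sum_{k=1}^{2N}\gamma_k\|T^{k-1}g\|,\qquad\gamma_k=\binom{2N}{k}\delta^{-k}.$$

*Proof.* Solving $T_F(f|_F)=g|_F$ on each fibre defines a unique function $f$ vanishing on $Z$.

Fix $s,t$ and put $G=F_s\cup F_t$. Let $\lambda_1,\dots,\lambda_n$, with $n\le2N$, be the eigenvalues of $T$ acting on the functions on $G$ that vanish on $G\cap Z$. Write
$$\prod_{j=1}^n(1-z/\lambda_j)=1-\sum_{k=1}^nc_kz^k.$$
Then $|c_k|\le\gamma_k$, and Cayley–Hamilton gives $f=\sum_kc_kT^{k-1}g$ on $G$. The same coefficients serve at $s$ and at $t$, so
$$|f(t)-f(s)|\le\sum_{k=1}^{2N}\gamma_k\,|T^{k-1}g(t)-T^{k-1}g(s)|.\tag{3}$$
Similarly, $|f(t)|\le\sum_k\gamma_k|T^{k-1}g(t)|$. The $\gamma_k$ do not depend on $s,t$. Hence $f\in A$ by (S), with the stated bound. ∎

## 4. Operators that are bounded below

The next lemma shows that an injective operator is invertible on some nonzero ideal, however large the fibres are.

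**Lemma 4.1.** *Let $Y$ be nonempty, closed and stable, and suppose $T$ is injective on $B=A|_Y$. Then there is a closed stable $Z\subsetneq Y$ such that $T$ maps $\{f\in B:f|_Z=0\}$ onto itself.*

*Proof.* We work in $Y$, which may have isolated points.

*Step 1: orbits.* Let $O(t)\subseteq F_t$ be the smallest stable set containing $t$. Thus $s\in O(t)$ when there is a chain $t=s_0,\dots,s_k=s$, with $k\ge0$ and all $a(s_{l-1},s_l)\ne0$.

Given such a chain, choose $b_l\in B$ equal to $1/a(s_{l-1},s_l)$ at $s_l$ and to zero elsewhere on $F_t\cap Y$. Put
$$R_{t,s}=TM_{b_1}\cdots TM_{b_k}.$$
Then $R_{t,s}f(t)=f(s)$. For every $t'$, the value $R_{t,s}f(t')$ depends only on $f|_{O(t')}$.

For open $W$, define $W^\uparrow=\{t:O(t)\cap W\ne\varnothing\}$. This set is open. Indeed, if $s\in O(t)\cap W$, choose $f$ supported in $W$ with $f(s)=1$. Then $R_{t,s}f(t')\ne0$ for $t'$ near $t$, so $O(t')$ meets $W$.

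It follows that the sets $\{t:|O(t)|\ge n\}$ are open. Also $u(W^\uparrow)=u(W)$.

*Step 2: $|O|$ is bounded on $W^\uparrow$ for some nonempty open $W$.* Otherwise, starting from $W_0=Y$, we could choose nonempty open sets with
$$\overline{W_n}\subseteq W_{n-1}^\uparrow\cap\{t:|O(t)|\ge n\}.$$
The compact sets $u(\overline{W_n})$ decrease, so they have a common point. Its fibre has at least $n$ elements for every $n$, a contradiction.

*Step 3: a finite covering.* Let $U$ be the nonempty open subset of $W^\uparrow$ on which $|O|$ takes its maximum over $W^\uparrow$. If $s\in O(t)\cap U$, then $O(s)\subseteq O(t)$ and $t\in W^\uparrow$. Maximality gives $t\in U$ and $O(t)=O(s)$.

Consequently the sets $O(t)\cap U$, $t\in U$, partition $U$ into *classes*. Any union of classes has stable complement in $Y$.

Choose a class $\{t_1,\dots,t_m\}$ of largest size. Choose $\chi_j\in B$ with disjoint supports in $U$ and with $\chi_j=1$ near $t_j$. Put $R_{ij}=R_{t_i,t_j}$. Let $U_i$ be an open neighbourhood of $t_i$ on which $\chi_i=1$ and none of the functions $R_{ij}\chi_j$ vanishes.

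The set $V=\bigcap_iU_i^\uparrow$ is a nonempty open union of classes. By maximality of $m$, the class of $t\in V$ consists of exactly one point $\phi_j(t)$ in each $U_j$.

For $f\in B$ and $t\in V$, we have $\chi_jf=f(\phi_j(t))\chi_j$ on $O(t)$. Therefore
$$f\circ\phi_j=\frac{R_{ij}(\chi_jf)}{R_{ij}\chi_j}\quad\text{on }V_i:=V\cap U_i.$$
So $f\circ\phi_j$ is locally in $B$. In particular $\phi_j$ is continuous, since $B$ generates the topology of $Y$. It maps $V_1$ homeomorphically onto $V_j$, with inverse $\phi_1$.

*Step 4: a matrix multiplier.* By Step 3, the map $f\mapsto(f\circ\phi_j|_{V_1})_{j=1}^m$ identifies the elements of $B$ compactly supported in $V$ with the $m$-tuples of elements of $B$ compactly supported in $V_1$.

For such $f$, the function $Tf$ vanishes off $V$. For $t\in V$, we have $f=\sum_jf(\phi_j(t))\chi_j$ on $O(t)$. Thus $T$ becomes multiplication by the matrix
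$$H(x)=\big((T\chi_j)(\phi_i(x))\big)_{i,j=1}^m,\qquad x\in V_1,$$
whose entries are locally in $B$.

Suppose $\det H\equiv0$. Near a point of maximal rank, the rank is constant and less than $m$. Cramer's rule then gives a nowhere zero vector function $\xi$, locally in $B$, with $H\xi=0$. Multiplying it by a cutoff contradicts injectivity.

Hence there is a nonempty open $G$ with $\overline G\subseteq V_1$ and $\det H\ne0$ on $\overline G$. The set $Z=Y\setminus\bigcup_j\phi_j(G)$ is closed, stable and proper. Functions vanishing on $Z$ correspond to tuples vanishing off $G$. On those tuples, multiplication by $H^{-1}$ inverts $T$. ∎

**Proposition 4.2.** *Suppose $\|Tf\|\ge c\|f\|$ for all $f$, with $c>0$. Then $T$ is onto if $A=\operatorname{Lip}(X)$, if $A=\operatorname{lip}(X)$, or if the fibres have bounded size.*

*Proof.* Let $\mathcal Z$ be the collection of closed stable sets $Z$ with $T\mathcal I(Z)=\mathcal I(Z)$. It contains $X$. We first show that it contains the intersection $Z$ of any nonempty chain $(Z_i)$ in $\mathcal Z$.

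Let $g\in\mathcal I(Z)$. The function $g-\Pi_rg$ vanishes near $Z$, and hence on some $Z_i$ by compactness. Thus
$$g-\Pi_rg=Tf_r,\qquad f_r\in\mathcal I(Z),\qquad\|f_r\|\le2\|g\|/c.$$

- If $A=\operatorname{Lip}(X)$, Arzelà–Ascoli gives a uniform limit $f\in\mathcal I(Z)$ along some sequence $r\to0$. By (2), $Tf=g$.
- If $A=\operatorname{lip}(X)$, the bound $|\Pi_rg(t)-\Pi_rg(s)|\le\min(2r,|g(t)-g(s)|)$ gives $\|\Pi_rg\|\to0$. Since $T\mathcal I(Z)$ is closed, it contains $g$.
- If the fibres have bounded size, we use Lemma 3.1. The inverse of $T|_{\mathcal I(Z_i)}$ has norm at most $1/c$, so $T-\lambda$ maps $\mathcal I(Z_i)$ onto itself for $|\lambda|<c$. Each fibre $F$ satisfies $F\cap Z=F\cap Z_i$ for some $i$. Restriction maps that $\mathcal I(Z_i)$ onto the functions on $F$ vanishing on $F\cap Z$. So the lemma applies with $\delta=c$.

By Zorn's lemma, $\mathcal Z$ has a minimal element $Y$. Suppose $Y\ne\varnothing$. If $Tf\in\mathcal I(Y)=T\mathcal I(Y)$, then $f\in\mathcal I(Y)$. Hence $T$ is injective on $A|_Y$.

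Take $Z'\subsetneq Y$ from Lemma 4.1. For every $g\in\mathcal I(Z')$ there is $f\in\mathcal I(Z')$ with $g-Tf\in\mathcal I(Y)=T\mathcal I(Y)$. Thus $Z'\in\mathcal Z$, contradicting minimality. So $Y=\varnothing$ and $TA=A$. ∎

**Proof of Theorems 1(a) and 2.** Apply Lemma 2.2 and Proposition 4.2 to $T-\lambda$. They show that the five spectra coincide.

If the fibres have at most $N$ points, Lemma 3.1 with $Z=\varnothing$ gives $\sigma(T)\subseteq\Sigma(T)$ and (1).

Finally, suppose the eigenvalue bound in that lemma, with $Z=\varnothing$, is known only on fibres whose union $D$ is dense. The proof defines $f$ on $D$ and gives (3) there. So $f$ extends continuously to $X$ and satisfies (3) everywhere. Then $f\in A$ and $Tf=g$. Injectivity also follows from density. Applied to $T-\lambda$, this proves the remaining assertion. ∎

## 5. Proof of Theorem 1(b)

Let $A=A_\beta$, and suppose $TA$ has finite codimension $n_0$. By Lemma 2.2, $T$ is bounded below. We must show that it is onto.

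**Reduction to a finite set.** Each $M_{u_j}$ acts on the finite-dimensional space $A/TA$. Choose nonzero polynomials $p_j$ with $p_j(u_j)A\subseteq TA$, and put
$$q=\sum_j|p_j(u_j)|^2,\qquad Z=q^{-1}(0).$$
Then $qA\subseteq TA$, and $Z$ is a finite union of fibres. If $Z$ is empty we are done, so assume it is not.

The matrix $T_F$ is invertible for every fibre outside $Z$. By (2), $T$ commutes with $M_q$. So every element of $A$ vanishing near $Z$ lies in
$$q^2A\subseteq T(qA)\subseteq T\mathcal I(Z).$$

It suffices to prove $T\mathcal I(Z)=\mathcal I(Z)$. Indeed, $T$ is then injective, and hence bijective, on the finite-dimensional space $A/\mathcal I(Z)$.

Fix $g\in\mathcal I(Z)$. Define $f=0$ on $Z$ and $f|_F=T_F^{-1}(g|_F)$ on the other fibres. We show that $f\in A_\beta$.

**Slowly varying multipliers.** Put $\rho=\operatorname{dist}(\cdot,Z)$. For bounded Lipschitz $\mu:[0,\infty)\to\mathbb C$, let $g_\mu=\mu(\log(1/\rho))\,g$, with value zero on $Z$. We have $|g|\le[g]\rho^\beta$ and
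$$x^\beta\log(x'/x)\le(x'^\beta-x^\beta)/\beta\qquad(0<x\le x').\tag{4}$$
These give
$$|\Delta_Ig_\mu|\le\|\mu\|_\infty|\Delta_Ig|+\beta^{-1}\operatorname{Lip}(\mu)[g]\,|\Delta_I(\rho^\beta)|.$$
Since $\rho^\beta\in AC\cap C^\beta$, property (S) gives $g_\mu\in A_\beta$.

Take $\mu_n(x)=\min(1,(n-x)_+)$. The functions $g_{\mu_n}$ vanish near $Z$ and are bounded in norm. Thus $g_{\mu_n}=Tf_n$ for a bounded sequence $f_n\in\mathcal I(Z)$.

If $L$ is compact and disjoint from $Z$, so is $\widetilde L=u^{-1}(u(L))$. Hence $f_n=f$ on $L$ for large $n$. It follows that $f\in C^\beta$, and that $f$ agrees with an element of $A_\beta$ on each such $L$.

**Conclusion.** Suppose $f\notin A_\beta$. Then there are $M,\varepsilon>0$ and families $\mathcal F_k$ with
$$\sum_{\mathcal F_k}|I|\to0,\qquad\sum_{\mathcal F_k}|I|^\beta\le M,\qquad\sum_{\mathcal F_k}|\Delta_If|\ge2\varepsilon.$$
At most $2|Z|$ intervals of $\mathcal F_k$ meet $Z$, and they contribute $o(1)$ to the last sum. For fixed $r>0$, the intervals meeting $\{\rho\ge r\}$ eventually lie in $\{\rho\ge r/2\}$, so they also contribute $o(1)$.

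Discard intervals and pass to a subsequence. We may then assume that the last sum is at least $\varepsilon$, that $L_k=\bigcup\mathcal F_k$ misses $Z$, and that $\max_{L_k}\rho\to0$.

Since $\max_{\widetilde L_k}q=\max_{L_k}q\to0$, we also have $\max_{\widetilde L_k}\rho\to0$. Pass to a further subsequence so that the images of the $\widetilde L_k$ under $\log(1/\rho)$ lie in compact intervals $Q_k$ at mutual distance at least $1$.

For $0\le j\le n_0$, choose a bounded Lipschitz function $\mu^{(j)}$ equal to $1$ on $Q_k$ when $k\equiv j\pmod{n_0+1}$, and to $0$ on the other $Q_k$. Since $TA$ has codimension $n_0$, some nontrivial combination $\mu=\sum c_j\mu^{(j)}$ satisfies $g_\mu=Th$ with $h\in A_\beta$.

Inverting on fibres gives $h=c_jf$ on $L_k$ whenever $k\equiv j$. For an index with $c_j\ne0$, the corresponding families $\mathcal F_k$ contradict $h\in A_\beta$. ∎

## 6. Proof of Theorem 3

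### 6.1 Tools

Put $E_\varepsilon(f,I)=(|\Delta_If|-\varepsilon|I|^\beta)_+$. Let $W_\varepsilon(f,\delta)$ be the supremum of $\sum E_\varepsilon(f,I)$ over families in which every interval has length at most $\delta$. Note that $W_{\varepsilon+\varepsilon'}(f+g,\delta)\le W_\varepsilon(f,\delta)+W_{\varepsilon'}(g,\delta)$.

**Lemma 6.1.** *A function $f\in C^\beta$ belongs to $A_\beta$ if and only if $\lim_{\delta\to0}W_\varepsilon(f,\delta)=0$ for every $\varepsilon>0$.*

*Proof.* Sufficiency follows from $V_{\delta,M}(f)\le\varepsilon M+W_\varepsilon(f,\delta)$.

Conversely, let $f\in A_\beta$, and take $\delta$ so small that $v:=V_{2\delta^{1-\beta},2}(f)<\varepsilon$. Consider a family with $|I|\le\delta$ and $E_\varepsilon(f,I)>0$ for every $I$. Any subfamily with $\sum|I|^\beta\le2$ has total length at most $2\delta^{1-\beta}$. It therefore satisfies
$$\varepsilon\sum|I|^\beta\le\sum|\Delta_If|\le v<\varepsilon.$$
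Adding intervals one at a time shows that the whole family has $\sum|I|^\beta<1$. Thus $W_\varepsilon(f,\delta)\le v$, which tends to zero with $\delta$. ∎

**Saws.** A *saw of mass $\mu$* consists of $n$ adjacent isosceles triangles of base $2w$ and height $w^\beta$, with $nw^\beta=\mu$; it is zero elsewhere. Compare [DIK, Proposition 1.3]. It has Hölder seminorm $1$ and total variation $2\mu$. Its support has length $2\mu w^{1-\beta}$, so a saw of any prescribed mass fits in any interval.

**Cells.** We use nonoverlapping intervals $J_i=[c_i-\ell_i,c_i+\ell_i]\subseteq[0,1]$ with $\sum\ell_i^\beta<\infty$. For $0\le x\le1$, and for $g$ with $g(0)=g(1)=0$, define
$$D_if(x)=\frac{f(c_i+\ell_ix)-f(c_i-\ell_ix)}{2\ell_i^\beta},\qquad G_ig(c_i\pm\ell_ix)=\pm\ell_i^\beta g(x),$$
with $G_ig=0$ off $J_i$. Each of these maps preserves membership in $A_\beta$.

A sum $h=\sum G_ig_i$ vanishes outside the cells and at the ends of all half-cells. So $|\Delta_Ih|$ is bounded by the sum of at most two absolute increments over nonoverlapping subintervals of $I$, each lying in a half-cell. We call this *splitting*. We have
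$$[D_if]\le[f],\qquad\Big\|\sum_iG_ig_i\Big\|\le3\sup_i[g_i],\qquad D_j\sum_iG_ig_i=g_j.\tag{5}$$

### 6.2 One infinite fibre: part (a)

Take the cells $J_n=[2^{-n},2^{1-n}]$, $n\ge1$. Fix a smooth function $v$ on $(0,1]$ such that
$$v(c_n\pm\ell_nx)=(x-\tfrac12)^2\qquad(\tfrac18\le x\le\tfrac78).$$
Choose it positive elsewhere, and with finitely many strictly monotone pieces on each cell.

For a positive sequence $H_n\downarrow0$, let $H$ be a smooth nondecreasing function equal to $H_n$ on $[c_n-\ell_n,c_n+\frac34\ell_n]$. For $n\ge2$, let it rise from $H_n$ to $H_{n-1}$ on $[c_n+\frac34\ell_n,c_n+\frac78\ell_n]$ by a fixed rescaled profile. Let it be locally constant elsewhere.

Put $u=Hv$ and $u(0)=0$. If $H_n\to0$ fast enough, then $u\in C^\infty[0,1]$. Every nonzero level is taken finitely often, while
$$u^{-1}(0)=\{0\}\cup\{c_n\pm\ell_n/2:n\ge1\}.$$

Fix a smooth $\chi$ supported in $[\frac14,\frac34]$ with $\chi(\frac12)=1$. Put $r_n=(H_{n+1}/H_n)^{1/2}$ and define
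$$Sf=\sum_nG_{n+1}\Big(\chi(x)\,D_nf\big(\tfrac12+r_n(x-\tfrac12)\big)\Big),\qquad S_0f=\sum_nD_nf(\tfrac12)\,G_{n+1}\chi.$$
By the choice of $r_n$, the value $Sf(t)$ uses only values of $f$ on $F_t$. So $S$ commutes with $M_u$.

Let $A=A_\beta$ or $C^\beta$. Define bounded maps $\Phi:A\to\ell^\infty$ and $\Psi:\ell^\infty\to A$ by
$$\Phi f=(D_nf(\tfrac12))_n,\qquad\Psi\alpha=\sum_n\alpha_nG_n\chi.$$
Here $\Psi\alpha\in AC\cap C^\beta$, because $\sum\ell_n^\beta<\infty$.

Since $\Phi\Psi=1$, we have $A=\Psi\ell^\infty\oplus\ker\Phi$. In this decomposition, $S_0$ is the direct sum of the right shift and zero. Hence $S_0-\frac12$ is bounded below and has index $-1$.

The $n$th term of $S-S_0$ maps $A$ into $A$ with norm at most $Cr_n^\beta$. Thus $S$ is bounded on $A$, and $\|S-S_0\|\le C\sum r_n^\beta$, whenever this sum converges. The operator $S_0$ does not depend on $(H_n)$. Choosing $H_n$ to decrease fast enough, we conclude that $S-\frac12$ is also bounded below with index $-1$. ∎

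### 6.3 Finite fibres of unbounded size: part (b)

For each $k\ge2$, form a *block* of $k$ adjacent cells starting at $2^{-k}$, with half-lengths
$$\ell_{(k,j)}=2^j8^{-k},\qquad1\le j\le k.$$
The block lies in $[2^{-k},2^{1-k})$, and $\sum_i\ell_i^\beta<\infty$.

Take $y_k\downarrow0$ strictly. On every cell of block $k$, put
$$u(c_i\pm\ell_ix)=y_k\big(1+e^{-1/(1-x^2)}\big).$$
Fill the remaining intervals of $(0,1]$ with strictly increasing smooth pieces, flat at their ends, and put $u(0)=0$. Then $u$ is finite-to-one. It belongs to $C^\infty[0,1]$ if $y_k\to0$ fast enough.

Consider matrix functions $B(x)=(b_{ij}(x))$, $0<x\le1$, indexed by cells and block diagonal. Use the supremum of absolute row sums as the norm. Let $\mathcal B$ be the algebra of those $B$ satisfying, for some $K$,
$$B(1)=0,\qquad\|B(x)\|\le K,\qquad\|B(x')-B(x)\|\le K|\log(x'/x)|.$$
For $B\in\mathcal B$ and $f\in C^\beta$, put
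$$g_i=\sum_jb_{ij}D_jf,\qquad g_i(0)=0,\qquad T_Bf=\sum_iG_ig_i.$$
Since $|D_jf(x)|\le[f]x^\beta$, inequality (4) gives, for $0\le x<x'\le1$,
$$|g_i(x')-g_i(x)|\le\sum_j|b_{ij}(x')|\,|D_jf(x')-D_jf(x)|+\frac K\beta[f](x'^\beta-x^\beta).\tag{6}$$
By (5) and (6), $T_B$ is bounded on $C^\beta$ and $T_BT_{B'}=T_{BB'}$. It commutes with $M_u$, because $u$ has the same even profile on all cells of a block.

**Lemma 6.2.** *If $B\in\mathcal B$ and $b_{ij}=0$ whenever $\ell_i>2\ell_j$, then $T_BA_\beta\subseteq A_\beta$.*

*Proof.* Fix $f\in A_\beta$ and $\varepsilon>0$. Let $h_n$ be the part of $T_Bf$ on the blocks $k\ge n$. By (6) and (S), each $g_i$ belongs to $A_\beta$. Hence $T_Bf-h_n\in A_\beta$.

For $[x,x']\subseteq[0,1]$, put $I_j^\pm=c_j\pm\ell_j[x,x']$. Inequality (6) gives
$$E_{K\varepsilon}(T_Bf,I_i^\pm)\le K\sum_j\Big(\frac{\ell_i}{\ell_j}\Big)^\beta\big(E_\varepsilon(f,I_j^+)+E_\varepsilon(f,I_j^-)\big)+\frac K\beta[f]\,\ell_i^\beta(x'^\beta-x^\beta).$$
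Here $j$ runs over the cells in the block of $i$ with $\ell_i\le2\ell_j$. For fixed $j$, the sum of $(\ell_i/\ell_j)^\beta$ over these $i$ is at most $2^\beta/(1-2^{-\beta})$.

Let $w_j$ be the supremum of $\sum E_\varepsilon(f,I)$ over families inside $J_j$. Splitting intervals and summing the last inequality yields
$$W_{2K\varepsilon}(h_n,1)\le C\sum_{j\text{ in blocks }k\ge n}(w_j+\ell_j^\beta),$$
with $C$ independent of $n$. The sum of these $w_j$ is at most $W_\varepsilon(f,2^{-n})$. So the right side tends to zero by Lemma 6.1.

For every $n$, subadditivity gives
$$\limsup_{\delta\to0}W_{(2K+1)\varepsilon}(T_Bf,\delta)\le W_{2K\varepsilon}(h_n,1).$$
Let $n\to\infty$ and apply Lemma 6.1. ∎

**Proof of (b)(i).** On block $k$, let $B(x)\mathbf e_j=(1-x)\mathbf e_{j+1}$ for $j<k$, and $B(x)\mathbf e_k=0$. By Lemma 6.2, $T=T_B$ acts on both spaces. Each fibre meets only finitely many blocks, so every $T_F$ is nilpotent. Thus $\Sigma(T)=\{0\}$.

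For $g(x)=x(1-x)$ and $k>p$,
$$T^pG_{(k,1)}g=G_{(k,p+1)}\big((1-x)^pg\big).$$
Comparing $x=0$ with $x=\frac12$ gives $\|T^p\|\ge c\,2^{-p}$, with $c>0$ independent of $p$. So the spectral radius is at least $1/2$. ∎

**Proof of (b)(ii).** Let $\Gamma_j(\theta)$ be rotation through $\theta$ in the $(\mathbf e_j,\mathbf e_{j+1})$-plane of $\mathbb C^k$. For $s\ge0$, put
$$P_k(s)=\Gamma_1(\theta_1(s))\cdots\Gamma_{k-1}(\theta_{k-1}(s)),\qquad\theta_j(s)=\tfrac\pi2\min\big(1,(s-j+1)_+\big).$$
On each interval $[j-1,j]$, this is a fixed signed permutation matrix times at most one moving rotation. So $P_k$ and $P_k^{-1}$ are bounded and Lipschitz in the row-sum norm, uniformly in $k$. Moreover,
$$P_k(0)=1,\qquad P_k(s)\mathbf e_j\in\operatorname{span}\{\mathbf e_i:i\le j+1\},\qquad P_k(s)\mathbf e_k=\pm\mathbf e_1\quad\text{for }s\ge k-1.$$

Let $B$ and $B'$ have blocks $P_k(\log(1/x))-1$ and $P_k(\log(1/x))^{-1}-1$. Both belong to $\mathcal B$. The operator $T=1+T_B$ is invertible on $C^\beta$, with inverse $1+T_{B'}$. By Lemma 6.2, $T$ preserves $A_\beta$. Hence it is bounded below on $A_\beta$.

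Choose a saw $g_k$ of mass $\ell_{(k,k)}^{-\beta}$ supported in $[0,e^{-k}]$, and put
$$f=\sum_kG_{(k,k)}g_k\in C^\beta.$$
The rising edges in the right half of cell $(k,k)$ form a family with $\sum|I|^\beta=\sum|\Delta_If|=1$. Their total length tends to zero, so $f\notin A_\beta$.

On the other hand, $Tf=\sum_k\pm G_{(k,1)}g_k$. The $k$th term has total variation
$$4\big(\ell_{(k,1)}/\ell_{(k,k)}\big)^\beta=4\cdot2^{-(k-1)\beta}.$$
Therefore $Tf\in AC\cap C^\beta\subseteq A_\beta$. Its only preimage in $C^\beta$ is $f$, so $T$ does not map $A_\beta$ onto itself. ∎

### 6.4 The resolvent exponent: part (c)

Let $u$ be a tent map with $N$ full affine branches, with inverses $\tau_1,\dots,\tau_N$. Let $T$ act on $(f\circ\tau_j)_j$ by the matrix
$$\chi(y)\big(J+|y-\tfrac12|^\beta\,\mathbf e_N\mathbf e_1^{\mathsf T}\big).$$
Here $J$ is the upper nilpotent Jordan block, and $\chi\ge0$ is smooth, compactly supported in $(0,1)$, and equal to $1$ near $\frac12$.

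By Theorem 2, $0\in\sigma(T)\subseteq\{z:z^N\ge0\}$. So $\operatorname{dist}(\lambda,\sigma(T))\asymp|\lambda|$ when $\lambda^N<0$.

Choose a smooth $f$ with $(f\circ\tau_j)_j=\mathbf e_N$ near $\frac12$. There,
$$\big((\lambda-T)^{-1}f\big)(\tau_1(y))=\frac1{\lambda^N-|y-\frac12|^\beta}.$$
The Hölder quotient of this function at $\frac12$ tends to $|\lambda|^{-2N}$. Hence $\|(\lambda-T)^{-1}\|\ge c|\lambda|^{-2N}$. ∎

## 7. The commutant for symbols of power type

Let $A=A_\beta$ or $C^\beta$. A real $u\in A$ has *power type* if there is a finite set $Z\supseteq\{0,1\}$ such that:

- $u$ is locally bi-Lipschitz off $Z$;
- on each side of each $z\in Z$, there is $m>0$ for which $|u-u(z)|^{1/m}$ is bi-Lipschitz on a one-sided neighbourhood of $z$.

This includes all nonconstant real-analytic functions and all piecewise bi-Lipschitz functions, whether or not the branches are full. Such symbols are piecewise strictly monotone, so Theorem 2 applies. Enlarge $Z$ so that $Z=u^{-1}(u(Z))$.

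Near a point outside $Z$, the fibre is $F_t=\{\phi_1(t),\dots,\phi_n(t)\}$, with distinct bi-Lipschitz local branches $\phi_j$.

A *ray* $p$ is a short one-sided neighbourhood of a point $z_p\in Z$. It has an exponent $m_p$ and a bi-Lipschitz coordinate $x=|u-u(z_p)|^{1/m_p}$. Rays $p,q$ are *linked* if $u(z_p)=u(z_q)$ and $u-u(z_p)$ has the same sign on both. For small $x>0$, the fibre of the point $x$ of $p$ consists of the points $x^{m_p/m_q}$ on the rays $q$ linked with $p$.

Given a kernel $a$ on $\{(t,s):u(t)=u(s)\}$, define $T$ by (2). Let $a_{pq}(x)$ be the value of $a$ at the pair of points just described, and put
$$b_{pq}(x)=x^{\beta m_p/m_q}a_{pq}(x),\qquad b_{pq}(0)=0.$$
For $z\in Z$, fix a smooth $\chi_z$ equal to $1$ near $z$ and to $0$ near $Z\setminus\{z\}$.

**Theorem 4.** *For $u$ of power type, $\{M_u\}'$ consists exactly of the operators (2) whose kernels satisfy:*

1. *each $t\mapsto a(t,\phi_j(t))$ is locally in $A$ off $Z$;*
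2. *$T\chi_z\in A$ for every $z\in Z$;*
3. *$b_{pq}$ belongs to $A$ near $0$ for all linked rays $p,q$;*
4. *in the case $A=A_\beta$ only, $b_{pq}(x)=o(x^\beta)$ as $x\to0$ whenever $m_p>m_q$.*

*Proof of necessity.* Lemma 2.1 gives (2). Condition 1 follows by applying $T$ to cutoffs around the points of a fibre. Condition 2 is immediate. For condition 3, apply $T$ to a function which, near $Z$, equals $x^\beta$ on $q$ and zero on the other rays. Its image on $p$ is $b_{pq}$, including at $x=0$.

Suppose condition 4 fails, with $\kappa=m_p/m_q>1$. By continuity, there are $c>0$ and disjoint intervals $L_k\subseteq[x_k,2x_k]$ on which $|b_{pq}(x)|\ge cx^\beta$, with $\sum_kx_k^{(\kappa-1)\beta}<\infty$.

Write $L^\kappa=\{x^\kappa:x\in L\}$. On the ray $q$, place a saw of mass $x_k^{(\kappa-1)\beta}$ inside each $L_k^\kappa$. Their sum $g$ lies in $AC\cap C^\beta$.

Consider the intervals $I$ in $p$ for which $I^\kappa$ is a rising edge of the $k$th saw. They satisfy
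$$|I|\asymp x_k^{1-\kappa}|I^\kappa|,\qquad|\Delta_ITg|\ge c'|I|^\beta,\qquad\sum|I|^\beta\asymp1,$$
with constants independent of $k$. Their total length tends to zero. Thus $Tg\notin A_\beta$, a contradiction.

*Proof of sufficiency.* By the closed graph theorem, it suffices to show $TA\subseteq A$. Write $f=\sum_zf(z)\chi_z+g$, where $g|_Z=0$. By condition 2, only $Tg$ needs checking. By condition 1, it is locally in $A$ off $Z$.

On a ray $p$, the function $Tg$ is a finite sum of terms
$$h(x)=b(x)\frac{g_q(x^\kappa)}{x^{\kappa\beta}},\qquad h(0)=0.$$
Here $b=b_{pq}$, $\kappa=m_p/m_q$, and $g_q$ is $g$ in the coordinate of $q$. The quotient is bounded by $[g_q]$.

Put $\gamma(x)=|b(x)|/x^\beta$ and $\gamma(0)=0$; this function is bounded. For fixed $\alpha>0$ we have $1-r^\alpha\asymp1-r$ on $[0,1]$. So, for $I=[x,x']$,
$$\frac{|I|}{|I^\kappa|}\asymp x'^{\,1-\kappa},\qquad1-(x/x')^{\kappa\beta}\le C\,\frac{x'^\beta-x^\beta}{x'^\beta}.$$
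Expanding the increment of $h$ now gives
$$\begin{aligned}
|\Delta_Ih|&\le[g_q]\,|\Delta_Ib|+|b(x)|\Big([g_q]\big(1-(x/x')^{\kappa\beta}\big)+\frac{|\Delta_{I^\kappa}g_q|}{x'^{\kappa\beta}}\Big)\\
&\le C|\Delta_Ib|+C(x'^\beta-x^\beta)+C\gamma(x)\frac{|I|^\beta}{|I^\kappa|^\beta}|\Delta_{I^\kappa}g_q|.
\end{aligned}$$
This proves $h\in C^\beta$.

Now let $A=A_\beta$ and fix $\varepsilon>0$. If $\gamma(x)\le\varepsilon$, the last term is at most $C\varepsilon|I|^\beta$. Otherwise $|I|/|I^\kappa|\le C_\varepsilon$: either $\kappa\le1$, or condition 4 keeps $x$ away from zero. In both cases the last term is at most
$$C\varepsilon|I|^\beta+C'_\varepsilon E_\varepsilon(g_q,I^\kappa),$$
with $C$ independent of $\varepsilon$.

The map $I\mapsto I^\kappa$ sends families to families, and $|I^\kappa|\to0$ uniformly as $|I|\to0$. Since $b$, $x^\beta$ and $g_q$ belong to $A_\beta$, Lemma 6.1 gives $h\in A_\beta$. Gluing completes the proof. ∎

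Condition 4 does not follow from the others. Take $u(t)=(t-\frac13)^4(t-\frac23)^2$. Let $p$ be a ray at $\frac13$, and let $q,q'$ be the two rays at $\frac23$. Set $a_{pq}(x)=-a_{pq'}(x)=\chi(x)x^{-\beta}$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and set all other coefficients to zero. Conditions 1–3 hold for $A_\beta$. The operator is bounded on $C^\beta$, but it does not preserve $A_\beta$.

## References

[ACP] A. Abbar, C. Coine and C. Petitjean, *A note on the spectrum of Lipschitz operators and composition operators on Lipschitz spaces*, arXiv:2310.08965.

[DIK] H. Duru, S. İlter and A. Kitover, *Finite-branch multipliers on a Hölder algebra: commutants, norm closures, and essential spectra*, arXiv:2610.36217.

[GA] A. Golbaharan and S. Amiri, *Fredholm operators on little Lipschitz algebras*, Bull. Belg. Math. Soc. Simon Stevin 31 (2024), 678–687.

[K] A. Kitover, *Spectrum of weighted composition operators, Part IV: Spectrum and essential spectra of weighted composition operators in spaces of smooth functions on $[0,1]$*, Positivity 21 (2017); arXiv:1606.05895.

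[W] N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.
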